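\documentclass[prl,twocolumn,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Strong Stability of Non-Bloch Parity-Time Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-Hermitian skin effect can give an open lattice a real spectrum although its Bloch spectrum is complex. The theory of this non-Bloch parity-time (\emph{PT}) symmetry relies on translation invariance or on a gauge transformation to a Hermitian problem. Here we prove that it survives the loss of both. For the photonic quantum walk in which it was observed, all quasienergies in the exact phase stay real at every length, for arbitrary spatial profiles of the coins and losses, and under every sufficiently weak symmetric perturbation of finite range. For general one-dimensional walks and Hamiltonians, with any number of bands, we find a necessary and sufficient bulk condition for such stability. When it holds, the tolerated disorder strength is independent of the length. When it fails, an arbitrarily weak perturbation makes a finite fraction of the spectrum complex. It follows that the stable phase can end in only three ways.
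\end{abstract}

\maketitle

An antiunitary symmetry forces the energies of a non-Hermitian system to be real or to come in conjugate pairs. Parity-time (\emph{PT}) symmetry is called exact when all of them are real~\cite{Bender}. On a lattice, the outcome can depend on the boundary condition. The skin effect drives the eigenstates of an open chain to its ends, and their energies are then set by the generalized Brillouin zone (GBZ)~\cite{SS,YW,YM}. These energies can be real when the Bloch energies are not. Such non-Bloch \emph{PT} symmetry was predicted by Longhi~\cite{Longhi} and observed in a single-photon quantum walk by Xiao \emph{et al.}~\cite{Xiao}. They derived the threshold of their walk from the GBZ of a uniform bulk and checked numerically that the spectrum below it is real.

Later work has concentrated on clean chains. Hu \emph{et al.}\ related the transition to cusps of the GBZ and gave a threshold formula based on the coalescence of saddle-point energies~\cite{Hu}. For one band with two isolated roots on the GBZ, de Bruijn and Hiltunen characterized real limiting spectra and treated the finite-size levels, using asymptotics of Bogoya and Grudsky~\cite{dBH}. Disorder is understood when an imaginary gauge transformation removes the non-Hermiticity, as in the Hatano-Nelson chain~\cite{HN}. The resulting robustness has been described as a peculiarity of that nearest-neighbor model~\cite{Sirker}, although real quasienergies have been seen numerically in some disordered walks~\cite{MO}. In other settings the threshold is known to vanish with increasing size: in localized lattices~\cite{Bendix}, in coupled chains~\cite{Li}, and in higher dimensions~\cite{Song}.

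Here we determine which one-dimensional systems keep a real spectrum under \emph{all} weak local perturbations that respect the symmetry, with a threshold independent of their length. We call this property strong stability, after the analogous notion in the theory of Krein, Gelfand, and Lidskii~\cite{YS}. The results are analytical, and all proofs are in the Supplemental Material.

We begin with the Floquet operator of Ref.~\cite{Xiao},
\begin{equation}
U=R(\tfrac{\theta_1}{2})S_2R(\tfrac{\theta_2}{2})MR(\tfrac{\theta_2}{2})S_1R(\tfrac{\theta_1}{2}).
\label{U}
\end{equation}
Here $R(\theta)=e^{-i\theta\sigma_y}$ and $M=e^{\gamma\sigma_z}$. The shift $S_1$ moves the coin state $|1\rangle$ one site to the right, and $S_2$ moves $|0\rangle$ one site to the left. We take $L\ge2$ sites with reflecting ends and let $\theta_1,\theta_2,\gamma$ depend on position. Quasienergies $E$ are defined by the eigenvalues $e^{-iE}$. With $\bar U=\sigma_xU^*\sigma_x$, the walk has the on-site antiunitary symmetry $\bar UU=1$. An operator has range $r$ if it connects sites at most $r$ apart, and $\|\cdot\|$ denotes the largest modulus of its entries.

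\emph{Theorem 1.} Fix $\delta>0$ and $r$, and suppose that at every site
\begin{equation}
\cos^2\theta_2-\tanh^2\gamma\ge\delta,\qquad|\cos\theta_1|\ge\delta .
\label{margin}
\end{equation}
There are $\epsilon,C>0$, depending only on $\delta$ and $r$, such that all quasienergies of every $U'$ of range $r$ with $\|U'-U\|\le\epsilon$ satisfy
\begin{equation}
|\im E|\le C\,\|\bar U'U'-1\| .
\label{main1}
\end{equation}
If $\bar U'U'=1$, all $2L$ quasienergies are real and nondegenerate, and $\|\langle x|U'^{\,t}|x\rangle\|\le C$ for all sites $x$ and times $t$.

The condition $|\cos\theta_2|>|\tanh\gamma|$ of Ref.~\cite{Xiao} thus applies site by site, with any number of domain walls and with strong disorder. For $U'=U$, reality follows from an imaginary gauge transformation. The theorem also covers perturbations for which that argument is unavailable. An example is $U'=\bar\Gamma^{-1}U\Gamma$ with $\Gamma=1+\sum_x\epsilon_x|x\rangle\langle x+2|\otimes|0\rangle\langle1|$ and small, arbitrary $\epsilon_x$. The last statement of the theorem bounds the return probability, which is the observable used in the bulk measurements of Ref.~\cite{Xiao}. The bound holds after any number of reflections from the ends.

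To see what protects the spectrum, consider a general chain of $L$ cells with $N$ internal states. A \emph{chain operator} has range $r$ and blocks $X_{x,x+j}=X_j$, except in its first and last $r$ block rows. These rows are the terminations, and they do not depend on $L$. We write $X(\beta)=\sum_jX_j\beta^j$, and we may enlarge $r$ at will. As in Refs.~\cite{Hu,Song}, \emph{PT} symmetry is meant in the generalized sense of an on-site antiunitary involution. We choose a basis in which it is complex conjugation, denoted by a bar.

A symmetric Hamiltonian is a real chain operator $H$. A symmetric walk is $U=\bar W^{-1}W$, where $W^{\pm1}$ are chain operators and $\det W(\beta)$ is constant. One may regard $W$ as half a period, and Eq.~(\ref{U}) has this form. With $W=B-iA$ and real $A,B$, both eigenvalue problems read $\cA(E)\psi=0$, where
\begin{equation}
\cA=H-E\quad\text{or}\quad\cA=A\cos\tfrac E2-B\sin\tfrac E2 .
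\label{pencil}
\end{equation}
A perturbation $V$ adds arbitrary complex matrices of range $r$ to $H$, or to $A$ and $B$ in $U=(B+iA)^{-1}(B-iA)$. Real $V$ preserves the symmetry. Every small finite-range change of $U$ can be written in this way.

Put $n=Nr$ and $f(\beta,E)=\beta^n\det\cA(\beta,E)$. Order the roots of $f$ as $|\beta_1|\le\dots\le|\beta_{2n}|$, counting missing roots as infinite. The non-Bloch spectrum~\cite{YM,Widom,KSB} is
\begin{equation}
\Sigma=\{E:\ |\beta_n|=|\beta_{n+1}|\ \text{ or }\ f(\cdot,E)\equiv0\}.
\end{equation}
We call the system \emph{single-channel} if three conditions hold at every $E\in\Sigma$.

(C1) $f(\cdot,E)\not\equiv0$, and the radius $\rho=|\beta_n|$ is neither zero nor infinite.

(C2) Exactly two roots, counted with multiplicity, have modulus $\rho$.

(C3) If these roots coincide at $\beta$, then $E$ is not a multiple (quasi)energy of $H(\beta)$ or $U(\beta)$ with only one eigenvector.

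For one band, (C2) is the standing assumption of Ref.~\cite{dBH}. We also call a termination \emph{regular} if it has no bound state at a band energy and exactly one scattering state. Precisely, for each $E\in\Sigma$ the semi-infinite chain must have, up to scale, exactly one solution with $\rho^{-x}\psi_x$ polynomially bounded, and this sequence must not tend to zero. Almost every termination of a single-channel Hamiltonian with real $\Sigma$ is regular. Plain truncation is regular whenever $N=1$.

\emph{Theorem 2.} Consider a symmetric Hamiltonian or walk with real $\Sigma$.

(a) Suppose it is single-channel with regular terminations. There are $\epsilon,C,L_0$ such that, for $L\ge L_0$ and $\|V\|\le\epsilon$,
\begin{equation}
|\im E_k|\le C\,\|\im V\|
\label{main2}
\end{equation}
for all levels $E_k$, except a fixed number that stay near the edge-state energies, if there are any. For real $V$ these levels are real and nondegenerate. They move by at most $C\|\delta V\|$ when $V$ changes by a real $\delta V$ within this range, and their spectral projectors $\Pi_k$ obey
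\begin{equation}
\sum_k\|\langle x|\Pi_k|x\rangle\|\le C\quad\text{for every }x .
\label{sumrule}
\end{equation}

(b) Suppose it is not single-channel. There are arbitrarily small real $V$, of one fixed finite range and uniform away from the ends, such that at least $cL$ levels have $\im E\ge c$ for all large $L$. Here $c>0$ depends on $V$.

Standard perturbation bounds involve the condition number of the eigenvector matrix, which the skin effect makes exponentially large in $L$. The constant in Eq.~(\ref{main2}) does not depend on $L$ at all.

The mechanism has two ingredients. First, all modes other than the two on the GBZ are evanescent, and they can be eliminated exactly even in a disordered chain. What remains is a recursion $c_{x+1}=T_x(E)c_x$ for two-component vectors. Second, reality of the clean spectrum forces $T_x(E)$ to turn all real vectors in the same sense as $E$ increases, and this property survives perturbation. For $\im E>0$ it makes the current $\im(c_{x,1}^*c_{x,2})$ positive throughout the chain, whereas the far end requires a negative current. Hence no such level exists.

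The criterion also locates the phase boundary.

\emph{Theorem 3.} In a continuous family with fixed $N$ and $r$, the parameters for which the system is single-channel with real $\Sigma$ form an open set. At each boundary point of this set $\Sigma$ is still real, and one of (C1)--(C3) fails at a real energy.

The stable phase can therefore end in three ways. In the first, the GBZ reaches zero or infinity, or a band becomes flat. The transition of Ref.~\cite{Xiao} is of this kind. So is the line $\cos\theta_1=0$ inside its exact phase, and neither condition in Eq.~(\ref{margin}) can be dropped. In the second, a third root reaches the GBZ. In the third, two band edges meet at an exceptional point.

The single-band saddle-point coalescence of Ref.~\cite{Hu} belongs to the second kind, but does not exhaust it. Consider
\begin{equation}
H(\beta)=\operatorname{diag}\big(\beta+\beta^{-1},\ \mu+e^{\kappa}\beta+e^{-\kappa}\beta^{-1}\big),
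\label{ladder}
\end{equation}
with $\kappa>0$, which is a ladder of the type studied in Ref.~\cite{Li}. For $\mu>2+2\cosh\kappa$ its spectrum stays real under any sufficiently weak real coupling of the legs, random or uniform. With a weak uniform coupling, $\Sigma$ turns complex near this value of $\mu$, while the saddle points on the GBZ keep four distinct energies.

Non-Bloch \emph{PT} symmetry is thus a property of imperfect, finite samples, provided that each energy carries one channel. It needs no gauge equivalence to a Hermitian chain. For instance, long chains with $H(\beta)=\beta+\beta^{-1}+s\beta^2$ and $|s|<3^{-3/2}$ keep an entirely real spectrum under weak real disorder. Conversely, even a real Hermitian chain has zero threshold if some energy has more than two Fermi points.

Three limitations should be noted. We have not optimized $\epsilon$. It depends on the range $r$, and long-range tails are known to reshape the spectrum~\cite{Gu}. Finally, strong inhomogeneity is covered only for the walk~(\ref{U}), so sharp walls between general longer-range bulks remain to be studied.

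\clearpage
\onecolumngrid
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\section{Supplemental Material for ``Strong stability of non-Bloch parity-time symmetry''}

A dot denotes $\partial_E$. A function of $E$ is called \emph{real} if it is analytic and takes real values on the real axis. For $a,b,c\in\mathbb C^2$ we write
\[
\omega(a,b)=a_1b_2-a_2b_1,\qquad \cJ(c)=\omega(\re c,\im c)=\im(c_1^*c_2),\qquad J=-i\sigma_y .
\]
Then $\omega(Ta,Tb)=\det T\,\omega(a,b)$, and $\omega(a,Ja)=|a|^2$ for real $a$. Constants never depend on the length of the chain.

\subsection{Two-component reduction and reality of the spectrum}

Theorems 1 and 2(a) rest on one lemma. Its last step is the Sturm-Weyl argument for monotonic $2\times2$ cocycles (see Ref.~\cite{AK}). Reduction to a two-dimensional center is familiar from dynamical systems and has been used for Hermitian quasiperiodic operators~\cite{GJY}. The version needed here is exact on a finite non-Hermitian chain, including its ends.

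Let $D$ be a disc with real center $E_0$. Consider the following square system for $(p_x,c_x,q_x)$, where $1\le x\le m$ and $c_x\in\mathbb C^2$:
\begin{gather}
p_{x+1}=Pp_x,\qquad c_{x+1}=T_xc_x,\qquad q_x=Qq_{x+1}\qquad(1\le x<m),\label{bulk}\\
p_1=\alpha_1c_1+\alpha_2q_1,\qquad q_m=\alpha_3c_m+\alpha_4p_m,\label{bc1}\\
\omega(\xi_-,c_1)=\alpha_5q_1,\qquad\omega(\xi_+,c_m)=\alpha_6p_m.\label{bc2}
\end{gather}
All coefficients are real functions, uniformly bounded on $D$. Put $Y_x=T_x^{-1}\dot T_x$. We assume that the following hold for some $\eta,\nu>0$ and some integer $\ell\ge0$.

(H1) On $D$, $\|P^j\|,\|Q^j\|\le Ce^{-2\eta j}$. Products of $j$ consecutive $T_x$, and their inverses, have norm at most $Ce^{\eta j/2}$.

(H2) At $E_0$, $\det T_x>0$ and $\omega(a,Y_xa)\ge\nu|a|^2$ for all real $a$.

(H3) At $E_0$, the vectors $\zeta_-=T_\ell\cdots T_1\xi_-$ and $\zeta_+=T_{m-\ell}^{-1}\cdots T_{m-1}^{-1}\xi_+$ satisfy $\omega(\zeta_-,\dot\zeta_-)\ge\nu$ and $\omega(\zeta_+,\dot\zeta_+)\le-\nu$.

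Add to the matrix of the system a perturbation $Z=Z_1+iZ_2$ of fixed range, where $Z_1,Z_2$ are real functions. Their norms include a supremum over $D$.

\emph{Lemma.} There are a concentric disc $D'$ and constants $\epsilon,C,m_0$, depending only on the bounds above, with the following property. If $m\ge m_0$ and $\|Z_1\|+\|Z_2\|\le\epsilon$, every zero in $D'$ of the determinant of the system satisfies $|\im E|\le C\|Z_2\|$. For $Z_2=0$ these zeros are simple. If $p,q$ are absent and $\ell=0$, one can take $m_0=2$.

\subsubsection{Elimination of the evanescent components}

Fix a site $y$. Replace the two scalar equations (\ref{bc2}) by a prescription of $c_y$, and call the resulting matrix $\mathcal M_y$. Give unknowns and equations at position $x$ the weight $e^{-\eta|x-y|}$, and use the weighted maximum norm.

First let $Z=0$, and take a right-hand side of norm one. Solve for $c$ outward from $y$, for $p$ from the left end, and for $q$ from the right end. By (H1), the sums over source terms are bounded by convergent geometric series. Hence $c$ has bounded norm, and so do $p$ and $q$ if the weighted values of $p_1$ and $q_m$ are bounded. For those two vectors, Eq.~(\ref{bc1}) is a linear system with a bounded right-hand side and matrix $1+O(e^{-\eta m})$. Thus $\mathcal M_y^{-1}$ is bounded uniformly in $y$, in $E\in D$, and in $m\ge m_0$.

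Since $Z$ has fixed range, its weighted operator norm is $O(\|Z\|)$. A Neumann series shows that $\mathcal M_y^{-1}$ stays bounded for small $Z$. It is analytic in $E$ and Lipschitz in $Z$.

The solutions of the perturbed Eqs.~(\ref{bulk}) and (\ref{bc1}) therefore form a two-dimensional space, on which \emph{every} $c_y$ is a coordinate. The full perturbed system is then equivalent to
\begin{equation}
c_{x+1}=\tilde T_xc_x,\qquad\omega(\tilde\xi_-,c_1)=0,\qquad\omega(\tilde\xi_+,c_m)=0 .
\label{reduced}
\end{equation}
Taking $y=x$ gives $\tilde T_x=T_x+O(\|Z\|)$. For $Z=0$ one has $|q_1|\le Ce^{-\eta m}|c_1|$ and $|p_m|\le Ce^{-\eta m}|c_m|$. Taking $y=1$ and $y=m$ thus gives $\tilde\xi_\mp=\xi_\mp+O(\|Z\|+e^{-\eta m})$. The exponential term is absent if $p,q$ are.

Let hats denote the same quantities with $Z_2$ set to zero. They are real functions and differ from those with tildes by $O(\|Z_2\|)$. Take $\epsilon$ and $D'$ small and $m_0>2\ell$ large. By Cauchy's estimates, the hatted quantities then satisfy (H2) and (H3), with $\nu/2$ in place of $\nu$, at all real points of $D'$.

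\subsubsection{Sign of the current}

Let $E=e+i\tau\in D'$ with $\tau>0$. The case $\tau<0$ follows by conjugating the system. Taylor expansion gives
\[
\tilde T_x(E)=\hat T_x(e)\big[1+i\tau\hat Y_x(e)+O(\tau^2+\|Z_2\|)\big].
\]
For $c=a+ib$ with $a,b,Y$ real,
\[
\cJ(c+i\tau Yc)=\cJ(c)+\tau\,[\omega(a,Ya)+\omega(b,Yb)]+O(\tau^2|c|^2).
\]
With $s=\nu\tau/2-C\tau^2-C\|Z_2\|$, we obtain
\begin{equation}
\cJ(\tilde T_xc)\ge\det\hat T_x(e)\,\big[\cJ(c)+s|c|^2\big],\qquad\cJ(\tilde\zeta_-)\ge s,\qquad\cJ(\tilde\zeta_+)\le-s .
\label{current}
\end{equation}
A nonzero solution of Eq.~(\ref{reduced}) has $c_{\ell+1}\propto\tilde\zeta_-$ and $c_{m-\ell}\propto\tilde\zeta_+$, with nonzero factors. If $s>0$, then $\cJ(c_x)>0$ for all $x>\ell$, while $\cJ(c_{m-\ell})<0$. This is impossible. Hence $s\le0$ at every zero of the determinant, which for small $D'$ gives $\tau\le C'\|Z_2\|$.

Now let $Z_2=0$ and $E$ be real. Differentiating $\chi_{x+1}=T_x\chi_x$ gives
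\begin{equation}
\omega(\chi_{x+1},\dot\chi_{x+1})=\det T_x\,\big[\omega(\chi_x,\dot\chi_x)+\omega(\chi_x,Y_x\chi_x)\big].
\label{prufer}
\end{equation}
Propagate $\hat\zeta_-$ with the matrices $\hat T_x$ to the site $y=m-\ell$, and call the result $\chi$. By Eq.~(\ref{prufer}), $\omega(\chi,\dot\chi)>0$. The determinant of the system is $\pm\det\mathcal M_y$ times the determinant of the two end conditions, viewed as functionals of $c_y$. It is therefore a nonvanishing multiple of $\omega(\chi,\hat\zeta_+)$. At a zero we have $\hat\zeta_+=k\chi$ with real $k\ne0$, and
\[
\partial_E\,\omega(\chi,\hat\zeta_+)=-k\,\omega(\chi,\dot\chi)+k^{-1}\omega(\hat\zeta_+,\partial_E\hat\zeta_+).
\]
Both terms are nonzero and have the same sign, so the zero is simple. This proves the lemma.

\subsection{Level shifts and return probability}

In both applications below, $\cA\psi=0$ is brought to the form (\ref{bulk})--(\ref{bc2}) by real, bounded, finite-range transformations. The real and imaginary parts of a perturbation of $\cA$ then produce $Z_1$ and $Z_2$. The levels in question will be covered by finitely many discs of half the radius of $D'$. We now draw two consequences of the lemma for one such disc, for real $V$ and after decreasing $\epsilon$.

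A simple level $E(t)$ of the system with perturbation $V+t\,\delta V$ is analytic in $t$, and $dE/dt$ is real at $t=0$. For imaginary $t$ the lemma gives $|\im E(t)|\le C|t|\,\|\delta V\|$. Hence $|dE/dt|\le C\|\delta V\|$, and integration bounds the level shift.

Next let $\cA$ include $V$, and let $\mathcal G=(\cA^{-1})_{ab}$, where $a,b$ belong to cells at most $r$ apart. Adding $t$ to the entry $\cA_{ba}$ multiplies $\det\cA$ by $1+t\mathcal G$. Fix a point $E_1$ in the upper half $D^+$ of $D'$. By the lemma, there is $t_0>0$ such that $1+t\mathcal G$ does not vanish
\begin{itemize}
\item anywhere in $D^+$ when $t$ is real and $|t|\le t_0$;
\item at $E_1$ when $t$ is complex and $|t|\le t_0$.
\end{itemize}
So $t_0\mathcal G$ omits the two real rays $(-\infty,-1]$ and $[1,\infty)$ on $D^+$, and $|t_0\mathcal G(E_1)|<1$. The map $\varphi\mapsto(\varphi+\varphi^{-1})/2$ takes the upper half-plane conformally onto the complement of these rays. We can therefore write $2t_0\mathcal G=\varphi+\varphi^{-1}$ with $\varphi$ analytic and $\im\varphi>0$. The harmonic function $h=\im(\varphi-\varphi^{-1})$ obeys
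\[
h\ge2t_0|\im\mathcal G|\quad\text{on }D^+,\qquad h(E_1)\le4 .
\]
Map $D^+$ conformally onto the unit disc, sending $E_1$ to the origin. By Herglotz's theorem, $h$ is the Poisson integral of a positive measure of total mass at most $4$. A pole $E_k$ of $\mathcal G$ in the middle half of the diameter has a real residue, and by the first inequality it produces an atom of mass at least $c\,|\mathrm{res}_{E_k}\mathcal G|$. Hence
\[
\sum_k|\mathrm{res}_{E_k}\mathcal G|\le C .
\]
For Hamiltonians and walks alike, $\Pi_k=(\mathrm{res}_{E_k}\cA^{-1})\,\dot\cA(E_k)$. For walks this follows from
\begin{equation}
\cA=\tfrac i2e^{iE/2}\,\bar W\,(U-e^{-iE}).
\label{AU}
\end{equation}
Since $\dot\cA$ is bounded and has range $r$, we obtain Eq.~(\ref{sumrule}). The return amplitude $\sum_ke^{-iE_kt}\langle x|\Pi_k|x\rangle$ is then bounded at all times.

\subsection{Quantum walk with arbitrary coin and loss profiles}

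In this section we prove Theorem 1. We first express a change of any walk $U=\bar W^{-1}W$ as a perturbation $V$. Given $U'$, define $A',B'$ by
\[
B'+iA'=\tfrac12(\bar W+W\bar U'),\qquad B'-iA'=(B'+iA')\,U' .
\]
For $U'=U$ these give $A'=A$ and $B'=B$. In general they have finite range, and
\[
2\im A'+2i\im B'=\tfrac12W(\bar U'U'-1).
\]
Hence $\|V\|\le C\|U'-U\|$ and $\|\im V\|\le C\|\bar U'U'-1\|$.

Now work in the coin basis. Write Eq.~(\ref{U}) as $U=R_1XR_1$ with $R_1=R(\theta_1/2)$. The central coin is
\[
R(\tfrac{\theta_2}2)MR(\tfrac{\theta_2}2)=\begin{pmatrix}v&-w\\w&u\end{pmatrix},\qquad u,v=\cosh\gamma\cos\theta_2\mp\sinh\gamma,\qquad w=\cosh\gamma\sin\theta_2,
\]
so that $uv+w^2=1$. By Eq.~(\ref{margin}), $\gamma$ is bounded and $uv\ge\delta$. Thus $|u|$ and $|v|$ are bounded above and below. On a state $\phi$ with components $(a_x,b_x)$,
\begin{equation}
(X\phi)_{x-1,0}=v_xa_x-w_xb_{x-1},\qquad(X\phi)_{x,1}=w_xa_x+u_xb_{x-1}\qquad(2\le x\le L).
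\label{X}
\end{equation}
Reflecting ends mean $(X\phi)_{1,1}=\pm a_1$ and $(X\phi)_{L,0}=\pm b_L$, with either choice of signs.

The operator $I=\sigma_xX$ acts on $(a_x,b_{x-1})$ as $\left(\begin{smallmatrix}w&u\\v&-w\end{smallmatrix}\right)$, so $I^2=1$. Let $\Omega=\left(\begin{smallmatrix}1&-i\\1&i\end{smallmatrix}\right)$, which satisfies $\sigma_x\Omega^*=\Omega$, and set
\[
W=e^{i\pi/4}\,\Omega\,(1-iI)R_1,\qquad\bar W=\sigma_xW^*\sigma_x=e^{-i\pi/4}\,\Omega\,(1+iI)\sigma_xR_1^{-1}.
\]
Since $(1+iI)^{-1}(1-iI)=-iI$, we have $\bar W^{-1}W=U$. Both $W^{\pm1}$ are bounded and have range one.

We next put the eigenvalue equation in transfer form, which is a variant of the Szeg\H{o} recursion for unitary walks~\cite{CGMV}. Let $R_1\psi=(a,b)$ and $R_1^{-1}\psi=(a',b')$, and define $c_x$ by $(a_x,b_x')^T=\Omega c_x$. The map $\psi_x\mapsto c_x$ is invertible because $\cos\theta_1\ne0$. It turns the symmetry $\psi\mapsto\sigma_x\psi^*$ into complex conjugation. With $\lambda=e^{-iE}$, the relation $(a,b)^T=R(\theta_1)(a',b')^T$ and the equation $X(a,b)=\lambda(a',b')$ become
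\[
\begin{pmatrix}a'_x\\b_x\end{pmatrix}=\frac{1+\sin\theta_1\,\sigma_x}{\cos\theta_1}\begin{pmatrix}a_x\\b_x'\end{pmatrix},\qquad
\begin{pmatrix}a_{x+1}\\b'_{x+1}\end{pmatrix}=\frac1{v_{x+1}}\begin{pmatrix}\lambda&w_{x+1}\\w_{x+1}&\lambda^{-1}\end{pmatrix}\begin{pmatrix}a'_x\\b_x\end{pmatrix}.
\]
We have $\Omega^{-1}\sigma_x\Omega=\sigma_z$ and $\Omega^{-1}e^{-iE\sigma_z/2}\Omega=R(E/2)$. Hence $c_{x+1}=T_xc_x$, where
\begin{equation}
T_x=\frac1{v_{x+1}}R(\tfrac E2)\,(1+w_{x+1}\sigma_z)\,R(\tfrac E2)\,K_x,\qquad K_x=\frac{1+\sin\theta_1(x)\,\sigma_z}{\cos\theta_1(x)} .
\end{equation}
Here $\det K_x=1$ and $\det T_x=u_{x+1}/v_{x+1}>0$. For real $E$ and $c$,
\[
\omega(c,Y_xc)=\frac12|K_xc|^2+\frac{|T_xc|^2}{2\det T_x},
\]
which gives (H2).

The end conditions are Eq.~(\ref{bc2}) with $\xi_-=R(E/2)e_-$ and $\xi_+=K_L^{-1}R(-E/2)e_+$, where $e_\pm$ are coordinate vectors. Thus $\omega(\xi_\mp,\dot\xi_\mp)=\pm\frac12$, and (H3) holds with $\ell=0$. There are no $p,q$ components, so (H1) holds for large $\eta$. All constants depend only on $\delta$.

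The transfer equations are bounded, invertible, local combinations of the rows of $U-\lambda$, and hence of $\cA$ by Eq.~(\ref{AU}). The matrix of this combination is a real function, because both systems are real and $\cA$ is invertible for generic $E$. The lemma therefore applies at every real $E_0$. It proves Eq.~(\ref{main1}) and nondegeneracy in a strip around the real axis.

Finally, rescale $\psi_x$ by positive factors $g_x$ with $g_x/g_{x-1}=\sqrt{u_x/v_x}$. In Eq.~(\ref{X}) this replaces both $u$ and $v$ by $\operatorname{sgn}(v)\sqrt{uv}$, so $U$ becomes unitary. The ratios $g_x/g_{x-1}$ are bounded above and below, so the perturbed walk becomes a unitary plus an operator of norm $O(\epsilon)$. For small $\epsilon$, all its quasienergies lie in the strip. Together with the previous section, this proves Theorem 1.

For uniform parameters, $f$ is proportional to $\beta^n[\cos\theta_1(v\beta+u/\beta)-2w\sin\theta_1-2\cos E]$, in agreement with Ref.~\cite{Xiao}. Suppose that $uv=0$, or that $uv>0$ and $\cos\theta_1=0$. Then $\Sigma=\{E:\cos E=-w\sin\theta_1\}$ is real, and (C1) fails on it. By Theorem 2(b), the threshold vanishes in both cases.

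\subsection{Generalized Brillouin zone and stability of single-channel systems}

We now prove Theorem 2(a).

\subsubsection{Normal form}

Put $\Psi_x=(\psi_x,\dots,\psi_{x+2r-1})\in\mathbb C^{2n}$ and $m=L-2r+1$. Each bulk row of $\cA\psi=0$, together with the identities relating $\Psi_x$ to $\Psi_{x+1}$, gives an equation $F\Psi_{x+1}=G\Psi_x$. Here $\det(\beta F-G)=\pm f(\beta,E)$. The terminations give $n$ equations each, $\Lambda^{\rm L}\Psi_1=0$ and $\Lambda^{\rm R}\Psi_m=0$. The determinant of this system is $\pm\det\cA$.

Neither $F$ nor $G$ need be invertible. Suppose $f(\cdot,E_0)\not\equiv0$, choose a real $\beta_*$ that is not a root, and set $K=(\beta_*F-G)^{-1}F$. The recursion becomes
\[
K\Psi_{x+1}=(\beta_*K-1)\Psi_x ,
\]
and $K$ has eigenvalues $1/(\beta_*-\beta_j)$. Near $E_0$, the Riesz projections of $K$ decouple groups of roots with different moduli. On a group of finite roots $K$ is invertible, and on a group of nonzero roots $\beta_*K-1$ is invertible. Analytic bases are obtained by applying the projections to fixed bases at $E_0$. If $E_0$ is real, all these objects can be chosen real.

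Let $E_0\in\Sigma$. By (C1), we can rescale $\psi_x$ by $\rho^x$ so that $\rho=1$. This changes $\|V\|$ by a bounded factor. By (C2), there are $n-1$ roots inside the unit circle, two on it, and $n-1$ outside. The three groups give Eq.~(\ref{bulk}) with $T_x=T$. At $E_0$ the spectral radii of $P$ and $Q$ are less than one, and those of $T^{\pm1}$ equal one. Hence (H1) holds on a small disc.

Polynomially bounded solutions on $x\ge1$ have $q=0$, and they tend to zero exactly when $c=0$. Regularity of the left end therefore says that $\Lambda^{\rm L}_p$ has rank $n-1$ and that $(\Lambda^{\rm L}_p,\Lambda^{\rm L}_c)$ has rank $n$. Real row operations bring these $n$ equations to the left-hand equations in (\ref{bc1}) and (\ref{bc2}), with $\xi_-\ne0$. The right end is treated in the same way.

Each rank condition fails in codimension two, while $E$ supplies only one real parameter. For a Hamiltonian, almost every real choice of $\Lambda^{\rm L,R}$ is thus regular.

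\subsubsection{Monotonicity from a real non-Bloch spectrum}

Let $T_0=T(E_0)$ and $z=E-E_0$. The eigenvalues of $T_0$ have modulus one, so $\det T_0=\pm1$.

Suppose $\det T_0=-1$. The eigenvalues are then real functions $\beta_\pm(E)$ close to $\pm1$. The harmonic function $\log|\beta_+/\beta_-|$ is symmetric under conjugation. It has no zero off the real axis, because $\Sigma$ is real. It thus has one sign and vanishes at $E_0$, which contradicts the maximum principle. Hence $\det T_0=1$.

Let $Y^\circ$ be the traceless part of $Y=T^{-1}\dot T$, and define
\begin{equation}
\Delta=\frac{\tr T}{2\sqrt{\det T}},\qquad\text{so that}\qquad\dot\Delta=\frac{\tr(TY^\circ)}{2\sqrt{\det T}} .
\label{Delta}
\end{equation}
Near $E_0$, $\Sigma=\Delta^{-1}([-1,1])$. Since $\Sigma$ is real, $\Delta$ is not constant, and $\Delta-\Delta(E_0)\sim az^k$ with $a\ne0$. We count the arcs of $\Sigma$ that leave $E_0$, as in Ref.~\cite{dBH}. There are $2k$ of them if $|\Delta(E_0)|<1$ and $k$ of them if $\Delta(E_0)=\pm1$, and they leave at equal angles. All must be real. Therefore
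\begin{equation}
\dot\Delta(E_0)\ne0,\qquad\text{or}\qquad\pm\Delta=1-az^2+O(z^3)\ \text{ with }a>0 .
\label{alt}
\end{equation}
We show that in both cases $Y^\circ(E_0)=\nu J$ with $\nu\ne0$, in a suitable real basis.

In the first case $T_0$ is not scalar, by Eq.~(\ref{Delta}). It is not symmetric either, since a real symmetric matrix with unit determinant and unimodular eigenvalues is $\pm1$. So $\tr(T_0J)\ne0$. The change of basis $c\to(1+zX)c$ adds $T_0^{-1}XT_0-X$ to $Y(E_0)$. This linear map of $X$ has a two-dimensional kernel. Its image is therefore the whole two-dimensional space of matrices $\Theta$ with $\tr\Theta=\tr(T_0\Theta)=0$. Hence we can reach $Y^\circ=\nu J$ with $\nu=2\dot\Delta/\tr(T_0J)$.

In the second case the two roots coincide at $\beta_0=\pm1$, and $\partial_E\det(\beta_0-T)=-2\beta_0\dot\Delta=0$ at $E_0$. Thus $E_0$ is a multiple (quasi)energy at $\beta_0$. By (C3) it has two eigenvectors, so $T_0=\pm1$. It follows that $\pm\Delta=1-\frac12z^2\det Y^\circ(E_0)+O(z^3)$. Hence $\det Y^\circ(E_0)>0$, and $Y^\circ(E_0)$ is similar over the reals to a nonzero multiple of $J$.

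A reflection of the basis makes $\nu>0$, which proves (H2). Equation~(\ref{prufer}) now gives, at $E_0$,
\[
\omega(\zeta_-,\dot\zeta_-)=\omega(\xi_-,\dot\xi_-)+\nu\sum_{j=0}^{\ell-1}|T_0^j\xi_-|^2,\qquad
\omega(\zeta_+,\dot\zeta_+)=\omega(\xi_+,\dot\xi_+)-\nu\sum_{j=1}^{\ell}|T_0^{-j}\xi_+|^2 .
\]
Both sums diverge as $\ell\to\infty$, because the eigenvalues of $T_0$ have modulus one. So (H3) holds for some fixed $\ell$, and the lemma applies around every point of $\Sigma$.

\subsubsection{Energies away from the bands}

Near an energy outside $\Sigma$, rescale so that $|\beta_n|<1<|\beta_{n+1}|$. The normal form then has $p,q\in\mathbb C^n$ and no $c$ component. Define
\begin{equation}
f=g(E)\prod_{j\le n}(\beta-\beta_j)\prod_{j>n}(1-\beta/\beta_j),\qquad d(E)=\det\Lambda^{\rm L}_p\,\det\Lambda^{\rm R}_q .
\label{g}
\end{equation}
In normal form, the determinant of the pencil is $\det(\beta-P)\det(1-\beta Q)$. The transformation of each link thus contributes a factor $\pm g$ to $\det\cA$. Eliminating the interior variables gives a formula of Widom type~\cite{Widom,KSB}:
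\begin{equation}
\det\cA=\pm\,g_0\,g^{m-1}\det\begin{pmatrix}\Lambda^{\rm L}_p&\Lambda^{\rm L}_qQ^{m-1}\\ \Lambda^{\rm R}_pP^{m-1}&\Lambda^{\rm R}_q\end{pmatrix}=\pm\,g_0\,g^{m-1}\,[d+o(1)].
\label{widom}
\end{equation}
Here $g_0$ is analytic, nonzero, and independent of $m$, and the convergence is locally uniform. Where $d\ne0$, the same elimination shows that the inverse of the system is bounded in the maximum norm, uniformly for large $m$. A small $V$ then creates no level nearby.

The zeros of $d$ are the edge-state energies, and they are finite in number for two reasons.

First, for large $|E|$ (large $|\im E|$ for walks), $\cA$ is proportional to a small perturbation of $1$, $W$, or $\bar W$. Such energies are neither levels, nor edge-state energies, nor points of $\Sigma$. Every component of the complement of $\Sigma$ contains such energies, so the zeros of $d$ are isolated.

Second, they cannot accumulate at $E_0\in\Sigma$. Near $E_0$, an edge state requires $\omega(\xi_-,T\xi_-)=0$ or $\omega(\xi_+,T\xi_+)=0$. These analytic functions do not vanish identically, because $T$ has no real eigenvector at real energies with $|\Delta|<1$.

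Surround the edge-state energies by small disjoint discs that avoid $\Sigma$. For large $L$, the number of levels in each disc is fixed. For $V=0$ this follows from Eq.~(\ref{widom}) and Rouch\'e's theorem, and it persists because no level crosses the boundary as $V$ is turned on. All other levels lie in a fixed compact set, with $\re E$ taken modulo $2\pi$ for walks. Cover this set by finitely many discs, each either free of levels or of half the radius of a disc $D'$ from the lemma. The lemma and its two consequences now give Theorem 2(a).

\subsection{Vanishing threshold in all other cases}

We turn to Theorem 2(b). Let one of (C1)--(C3) fail at the real energy $E_0$. Move $E_0$ to zero, by shifting $H$ or by multiplying $W$ by a phase. The equation becomes $(A-zB)\psi=0$. For walks $z=\tan(E/2)$. For Hamiltonians $z=E$, $A=H$, and $B=1$, and in that case we perturb only $A$.

\subsubsection{Exchange of roots produces complex levels}

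Suppose that on an upper half-disc $D^+$ a group of roots is simple, analytic, finite, nonzero, and separated in modulus from all other roots. Suppose also that there are $z_1,z_2\in D^+\setminus\Sigma$ at which different subsets of this group rank among the $n$ largest roots. We call this an \emph{exchange}. The following argument is of Beraha-Kahane-Weiss type~\cite{Sokal}.

An arbitrarily small real change of the terminations ensures $d(z_1)d(z_2)\ne0$, since this product is a nonzero polynomial in their entries. The functions $\Phi_m=m^{-1}\log|\det(A-zB)|$ are subharmonic and, by Hadamard's inequality, uniformly bounded above. By Eq.~(\ref{widom}), they converge to $\log|g|$ near $z_1$ and near $z_2$.

Continue $g$ analytically from $z_1$, keeping the same roots in the second product of Eq.~(\ref{g}). This gives a zero-free function $g_1$ on $D^+$. At $z_2$ these roots are no longer the largest, so $|g_1|<|g|$ near $z_2$.

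Take a connected open set that contains $z_1,z_2$ and has compact closure in $D^+$. Suppose it contains only $o(m)$ levels along some subsequence. A sequence of subharmonic functions that is bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$~\cite{Hor}. Here the second alternative holds. The Laplacian of $\Phi_m$ is $2\pi/m$ times the counting measure of the levels, so the limit is harmonic. It equals $\log|g_1|$ near $z_1$, and therefore everywhere on the set. This contradicts its value near $z_2$.

An exchange thus yields at least $cL$ levels with $\im E\ge c$. It remains to produce an exchange by a small perturbation.

\subsubsection{Construction of the perturbation}

The ring $\mathbb R[\beta,\beta^{-1}]$ is a principal ideal domain. The Smith normal form gives
\[
A(\beta)=X_1(\beta)\operatorname{diag}(d_1,\dots,d_N)\,X_2(\beta),
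\]
where $X_1,X_2$ have monomial determinants. Small changes of bounded degree in the middle factor are small real perturbations of $A$ of bounded range. A circle carries the two middle roots exactly when the winding number of $\det A$ is negative just inside it and positive just outside. Each step below is taken much smaller than the one before.

\emph{Failure of (C2).} At $z=0$, at least three roots lie on the middle circle $|\beta|=\rho$. We proceed in three steps.

\emph{Step 1: simple roots.} Split the roots on the circle off the diagonal matrix as a product of factors of three types:
\begin{itemize}
\item $\beta^2-2\rho\beta\cos\phi+\rho^2$ in one diagonal entry;
\item the same linear factor $\beta\mp\rho$ in two entries;
\item $\beta\mp\rho$ in one entry, with at most one such factor for each sign.
\end{itemize}
Vary $\phi$ slightly in factors of the first type. Replace those of the second type by the $2\times2$ block $\beta\mp\rho R(\phi)$ with small $\phi$. The roots then become distinct and stay on the circle. Each factor carries one real root or one conjugate pair. For walks, also add a small multiple of the identity to $B$, so that $\det B(\beta)\ne0$ at these roots.

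\emph{Step 2: nonconstant ratios.} The roots continue to analytic functions $\beta_j(z)$. None is constant, since $\det B(\beta_j(0))\ne0$. Write $\log[\beta_j(z)/\beta_j(0)]\sim a_jz^{k_j}$ with $a_j\ne0$. Replacing $A$ by $(1+t\beta)A$ amounts to replacing $z$ by $z/(1+t\beta)$. It therefore multiplies $a_j$ by $[1+t\beta_j(0)]^{-k_j}$. The $\beta_j(0)$ are distinct, so the leading terms are pairwise different for small $t\ne0$. No ratio $\beta_i/\beta_j$ is then constant, and the moduli are distinct on a dense open set of $z$.

\emph{Step 3: exchange.} Fix a small disc about $z=0$ on whose closure the group is simple and separated from the other roots. In its upper half choose a point $z_1$ where the moduli are distinct. The ranking at $z_1$ divides the group into inner and outer roots, and both classes are nonempty. As there are at least three roots, some inner root $\beta_i$ and some outer root $\beta_j$ are not conjugate at $z=0$. They belong to different factors.

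Rescale $\beta$ in the factor carrying $\beta_i$, so that $|\beta_i(0)|>|\beta_j(0)|$. If the change is small enough, it preserves the separation on the disc, the nonconstant ratios, and the ranking at $z_1$. At a generic $z_2\in D^+$ close to zero, however, $|\beta_i|>|\beta_j|$. This is an exchange.

\emph{Failure of (C1).} We reduce this to the previous case, in which reality of $\Sigma$ was not used.

If $\beta_{n+1}=0$, then $\det A\sim\beta^k$ near the origin, with $k\ge1$. Multiply $d_1$ by $1-(\rho/\beta)^{k+2}$ with $\rho$ small. The circle of radius $\rho$ then carries $k+2\ge3$ roots, and the winding number jumps across it from $-2$ to $k$. The case $\beta_n=\infty$ is the mirror image.

If $\det A\equiv0$, replace one vanishing $d_i$ by $t\beta^j(\beta^3-\rho^3)$ and any others by $t$, with $t$ small. Choose $\rho$ different from the moduli of all other roots. Then choose $j$ so that the winding number jumps from $-1$ to $2$.

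\emph{Failure of (C3) alone.} The root $\beta_0$ is double, and the second alternative in Eq.~(\ref{alt}) holds. Since there is only one eigenvector, $(\beta-\beta_0)^2$ divides a single $d_i$. Replace this factor by $\beta^2-2(1-t)\beta_0\beta+\beta_0^2$ with small $t>0$.

The new discriminant $\Delta_t(z)$ is jointly analytic in $t$ and $z$, and $\pm\Delta_t(0)=1-t$. It has a nondegenerate real critical point $z_t=O(t)$, at which
\[
\pm\Delta_t(z_t)=1-t+O(t^2)<1 .
\]
The two middle roots are simple near $z_t$. The logarithm of the ratio of their moduli is $\pm2\im\arccos\Delta_t$, which to leading order is a nonzero multiple of $\im[(z-z_t)^2]$. It takes both signs in every upper half-disc about $z_t$. This is again an exchange, and Theorem 2(b) is proved.

\subsection{Boundary of the stable phase}

\subsubsection{Proof of Theorem 3}

Start from a single-channel system with real $\Sigma$, and change it slightly. By continuity of the roots and compactness, the new $\Sigma$ lies in finitely many small discs about points of the old one. On each disc, (C1) and (C2) persist, and so does the inequality in (H2) at real energies.

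For $\im E>0$, Eq.~(\ref{current}) shows that $T$ maps the closed disc $\{\cJ\ge0\}$ of the projective line into its interior. By the Schwarz lemma it has an attracting fixed point, so its eigenvalues have different moduli. Thus the new $\Sigma$ is real. At real $E$, choose a basis with $Y^\circ\propto J$. If $\dot\Delta=0$, Eq.~(\ref{Delta}) makes $T$ symmetric, and hence scalar if its eigenvalues coincide. This is (C3), so the set is open.

We next show that any limit of systems with real $\Sigma$ has real $\Sigma$. Write $f=\prod_{j=1}^{2n}(a_j\beta-b_j)$. Then
\[
|g|=\max_{|S|=n}\ \prod_{j\in S}|b_j|\prod_{j\notin S}|a_j| .
\]
The right side is continuous in the coefficients of $f$. It vanishes exactly when $f\equiv0$, $\beta_{n+1}=0$, or $\beta_n=\infty$. Along the sequence, $\log|g|$ is harmonic on the upper half-plane and locally bounded above. Its limit is finite for large $\im E$, and hence on the whole half-plane by Harnack's inequality. So none of these three degeneracies occurs there in the limit.

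Consequently, $|\beta_n/\beta_{n+1}|$ converges locally uniformly on the half-plane. Along the sequence it is subharmonic, being the spectral radius of the analytic matrix $P\otimes Q$. The limit is subharmonic, at most one, and less than one for large $\im E$. By the maximum principle it is less than one everywhere. The lower half-plane follows by conjugation.

A boundary point therefore has real $\Sigma$. By openness it is not single-channel, which proves Theorem 3.

\subsubsection{Examples}

Let $N=1$, and let $H(\beta)$ have a pole of order $k$ at the origin. Truncation at the left end requires $\psi$ to vanish on $k$ consecutive sites. A nonzero combination of at most $k$ exponentials cannot do so, by the (confluent) Vandermonde determinant. Outside $\Sigma$ there are $k$ admissible exponentials, so there is no edge state. On $\Sigma$, a single-channel chain has $k+1$ of them. There is then exactly one solution, and it involves the middle roots. The right end is analogous, so both ends are regular.

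For $H=\beta+\beta^{-1}+s\beta^2$, conditions (C1) and (C3) always hold. The three nonzero roots have sum and product equal to $-1/s$. If they have a common modulus $\rho$, then $\rho^3=|s|^{-1}\le3\rho$, so $|s|\ge3^{-3/2}$. Starting from $s=0$, Theorem 3 shows that the whole interval $|s|<3^{-3/2}$ is single-channel with real $\Sigma$. Theorem 2(a) then applies to all levels.

For the ladder (\ref{ladder}), the logarithms of the root moduli are $\pm q_1$ and $-\kappa\pm q_2$, where
\[
q_1=|\re\operatorname{arccosh}(E/2)|,\qquad q_2(E)=q_1(E-\mu).
\]
The sum $q_1+q_2$ is harmonic off the two bands and diverges at infinity. For $\mu>4$ its minimum is therefore $\operatorname{arccosh}(\mu/2-1)$, attained at the inner band edges. Put $\mu_c=2+2\cosh\kappa$.

For $\mu>\mu_c$ we have $q_1+q_2>\kappa$ everywhere. Then $\Sigma$ consists of the two bands, and the system is single-channel. By the $N=1$ argument, its truncation is regular and has no edge states. At $\mu=\mu_c$ and $E=2$, the roots on the middle circle are $1,1,-1$, so (C2) fails. For $\mu$ slightly below $\mu_c$, $\Sigma$ contains the nonreal points of the curve $q_1+q_2=\kappa$.

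Now add a weak uniform coupling of the legs. By the two parts of the proof of Theorem 3, $\Sigma$ still changes from real to complex in a small window around $\mu_c$. In the uncoupled ladder at $\mu_c$, the only solutions of $f=\partial_\beta f=0$ on the GBZ have $E=\pm2$ or $E=\mu_c\pm2$. At each of them $\partial_Ef\,\partial_\beta^2f\ne0$, so each continues uniquely. By compactness, no other saddle point reaches the GBZ in a small enough window. The transition therefore takes place without any coalescence of saddle-point energies on the GBZ.

\end{document}
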